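# Marginals of Landau levels on arbitrary phase-space planes: nodal circles and sharp positivity thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The marginals of all Wigner functions of Landau levels are generated on an arbitrary two-dimensional plane of phase space. For the diagonal Wigner functions a plane enters through only two numbers, and the marginals are axially symmetric when these coincide. The sign problem is solved completely for the axially symmetric marginals. For all quantum numbers, and at every Gaussian resolution, the number of circles across which the marginal changes sign is given exactly by the zeros of one Jacobi polynomial, whose smallest zero is the threshold of positivity. The proof rests on a quadratic first integral of a fifth-order differential equation. It follows that every diagonal Wigner function with two nonzero quantum numbers has strictly positive marginals on an open set of planes. The result also determines all transmittances for which a beam splitter fed with two number states has a nonnegative Wigner function at a given output port.

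## I. INTRODUCTION

A charge moving on a plane in a perpendicular uniform magnetic field performs a cyclotron motion about a guiding center. Quantization of the cyclotron motion gives the Landau levels, labelled by $n$. Quantization of the guiding center gives a second label $l$, which accounts for their degeneracy. The corresponding Wigner functions $W_{nl}$ live on a four-dimensional phase space, and all of them except $W_{00}$ take negative values. Integrating out two variables may or may not remove the negativity. When it does, the marginal is a joint probability density for the remaining two variables, even if these do not commute.

Demircioğlu and Verçin [1] obtained all these Wigner functions in deformation quantization, using a generating function of the kind introduced in [2]. They computed the marginals on the six coordinate planes and found each of them to be nonnegative, four being axially symmetric. They later treated the coordinate lines [3]. The planes of phase space form a four-parameter family, however, and the coordinate planes are exceptional members of it.

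The closest other results come from quantum optics, where an axially symmetric marginal is the Wigner function at one output of a beam splitter. The convolution of two Wigner functions is nonnegative [4–6], so a *balanced* beam splitter with a product input has a nonnegative output. Van Herstraeten and Cerf [7] studied these outputs for number-state inputs; they coincide with the four axially symmetric marginals of [1]. They have since been shown to be extreme points of the set of states with nonnegative Wigner function [8]. If one input is the vacuum, the unbalanced case reduces to Gaussian smoothing of a pure state, which is well understood [9–11]. For general inputs, Refs. [6,12] give an amount of additional smoothing that suffices for positivity. We know of no earlier determination of the sign, or of the zeros, of the unbalanced marginals for general $n$ and $l$.

Our aim is to extend the construction of [1] to every plane and to settle these two questions for all axially symmetric marginals. Such a marginal depends on one parameter $\delta\in[-1,1]$. The value $\delta=0$ is the case of [1,7,8], and $\delta=\pm1$ gives back a one-mode Wigner function. We also allow convolution with a Gaussian of variance $\tau\ge0$, in units of the ground-state variance. Let $n\ge l$ and $|\delta|<1$, and let $r_1<\dots<r_l$ be the zeros of the Jacobi polynomial $P_l^{(n-l,0)}(1-2r)$. We prove that the marginal changes sign across exactly

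$$
\nu(\delta,\tau)=(n-l)\,[\delta>\tau]+\#\{k:\ \delta^2>r_k+(1-r_k)\tau^2\} \tag{1.1}
$$

circles, where $[\delta>\tau]$ is $1$ if the inequality holds and $0$ otherwise. In particular, the unsmoothed marginal is a probability density if and only if

$$
-\sqrt{r_1}\le\delta\le0\quad(n>l),\qquad\qquad |\delta|\le\sqrt{r_1}\quad(n=l), \tag{1.2}
$$

with the convention $r_1=1$ for $l=0$. The case $n<l$ follows by exchanging $n$ with $l$ and $\delta$ with $-\delta$.

Sec. II recalls what is needed from [1], and Sec. III gives the marginals on an arbitrary plane. Sec. IV shows that (1.1) is a lower bound. The first integral is found in Sec. V and used in Sec. VI to prove (1.1) for $\tau=0$; Sec. VII treats $\tau>0$. Planes without axial symmetry are considered in Sec. VIII. Sec. IX contains examples and optical consequences. The differential equation is derived in the appendix.

## II. WIGNER FUNCTIONS AND THEIR GENERATING FUNCTION

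We work in the symmetric gauge, with mass $m$, cyclotron frequency $\omega$ and magnetic length $\gamma=(2\hbar/m\omega)^{1/2}$. The annihilation functions $a$ of the cyclotron motion and $b$ of the guiding center define real coordinates $\mathbf u\in\mathbf R^4$ by

$$
\begin{aligned}
u_1+iu_2&=2a=\frac{\gamma}{\hbar}(p_1+ip_2)-\frac i\gamma(q_1+iq_2),\\
u_3+iu_4&=2\bar b=-\frac{\gamma}{\hbar}(p_1+ip_2)-\frac i\gamma(q_1+iq_2).
\end{aligned}\tag{2.1}
$$

In these coordinates the generating function of [1], Eq. (8.7), is

$$
\begin{aligned}
G&=\exp\left(-\boldsymbol\alpha\cdot\boldsymbol\beta+\mathbf c\cdot\mathbf u-\tfrac12\mathbf u^2\right),\\
\mathbf c&=\big(\alpha_1+\beta_1,\ i(\beta_1-\alpha_1),\ \alpha_2+\beta_2,\ i(\alpha_2-\beta_2)\big).
\end{aligned}\tag{2.2}
$$

The diagonal and off-diagonal Wigner functions are $W_{n_1n_2l_1l_2}=4\mathcal DG$, where

$$
\mathcal D=(n_1!\,n_2!\,l_1!\,l_2!)^{-1/2}\,
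\partial_{\alpha_1}^{n_1}\partial_{\beta_1}^{n_2}\partial_{\alpha_2}^{l_1}\partial_{\beta_2}^{l_2}\Big|_{\boldsymbol\alpha=\boldsymbol\beta=0}. \tag{2.3}
$$

We use $w=W/16\pi^2$, so that the diagonal functions have unit integral with respect to $d^4u$. They are

$$
w_{nl}=\frac{(-1)^{n+l}}{4\pi^2}L_n(u_1^2+u_2^2)\,L_l(u_3^2+u_4^2)\,e^{-\mathbf u^2/2}, \tag{2.4}
$$

where $L_n$ is the Laguerre polynomial. Their Fourier transforms are [9]

$$
\int w_{nl}\,e^{i\mathbf k\cdot\mathbf u}d^4u=L_n(k_1^2+k_2^2)\,L_l(k_3^2+k_4^2)\,e^{-\mathbf k^2/2}. \tag{2.5}
$$

## III. MARGINALS ON AN ARBITRARY PLANE

A plane is specified by two independent real linear functions $\mathbf x=\Lambda\mathbf u$. Here $\Lambda=(\Lambda_a\ \Lambda_b)$ is a $2\times4$ matrix made of two $2\times2$ blocks. An invertible linear change of $\mathbf x$ does not affect the sign of a marginal. We may therefore assume $\Lambda\Lambda^T=\mathbf 1$ and, after a rotation of $\mathbf x$,

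$$
\Lambda_a\Lambda_a^T=\tfrac12\,\mathrm{diag}(1+\delta_1,\,1+\delta_2),\qquad -1\le\delta_1,\delta_2\le1. \tag{3.1}
$$

The marginal is the integral over the two directions orthogonal to the rows of $\Lambda$.

Since $\mathbf c^2=4\boldsymbol\alpha\cdot\boldsymbol\beta$, we have $G=\exp[\boldsymbol\alpha\cdot\boldsymbol\beta-\frac12(\mathbf u-\mathbf c)^2]$. Gaussian integration then shows that the marginal of $w_{n_1n_2l_1l_2}$ on any plane is $\mathcal DM$, with

$$
M(\mathbf x)=\frac1{2\pi}\exp\left[\boldsymbol\alpha\cdot\boldsymbol\beta-\tfrac12(\mathbf x-\Lambda\mathbf c)^2\right]. \tag{3.2}
$$

Let $P_{nl}$ denote the diagonal marginals. Putting $\mathbf k=\Lambda^T\boldsymbol\xi$ in (2.5) gives

$$
\int P_{nl}\,e^{i\boldsymbol\xi\cdot\mathbf x}d^2x=L_n(A)\,L_l(B)\,e^{-(A+B)/2}, \tag{3.3}
$$

where

$$
A(\boldsymbol\xi)=\tfrac12\sum_{k=1}^2(1+\delta_k)\xi_k^2,\qquad
B(\boldsymbol\xi)=\tfrac12\sum_{k=1}^2(1-\delta_k)\xi_k^2 .
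$$

Let $C_{k_1k_2}$ be the coefficient of $\xi_1^{2k_1}\xi_2^{2k_2}$ in $L_n(A)L_l(B)$, and let $He_k(x)=(-1)^ke^{x^2/2}\partial_x^ke^{-x^2/2}$. Inversion of (3.3) yields

$$
P_{nl}(\mathbf x)=\frac{e^{-\mathbf x^2/2}}{2\pi}\sum_{k_1+k_2\le n+l}(-1)^{k_1+k_2}C_{k_1k_2}\,He_{2k_1}(x_1)\,He_{2k_2}(x_2). \tag{3.4}
$$

Thus the plane enters only through $(\delta_1,\delta_2)$. By (2.1), the planes $q_1q_2$, $p_1p_2$, $q_1p_1$ and $q_2p_2$ all correspond to $(0,0)$, while $q_1p_2$ and $q_2p_1$ correspond to $(1,-1)$.

The simplest excited marginals are

$$
\begin{aligned}
P_{10}&=\frac{e^{-\mathbf x^2/2}}{2\pi}\left[A(\mathbf x)-\frac{\delta_1+\delta_2}2\right],\\
P_{01}&=\frac{e^{-\mathbf x^2/2}}{2\pi}\left[B(\mathbf x)+\frac{\delta_1+\delta_2}2\right].
\end{aligned}\tag{3.5}
$$

From (3.3) and (3.5), all the $P_{nl}$ are axially symmetric exactly when $\delta_1=\delta_2=\delta$. An example is the distribution of the point $\mathbf X+\sigma(\mathbf q-\mathbf X)$, where $\mathbf X$ is the guiding center. Its complex coordinate is $i\gamma(\bar b+\sigma a)$, so that $\delta=(\sigma^2-1)/(\sigma^2+1)$.

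## IV. AXIALLY SYMMETRIC MARGINALS AND A LOWER BOUND

In Secs. IV–VII we take $\delta_1=\delta_2=\delta$ with $|\delta|<1$, and we write

$$
j=n-l\ge0,\qquad N=n+l,\qquad y=\tfrac12\mathbf x^2 .
$$

Let $Q_\tau(y)/2\pi$ be the convolution of $P_{nl}$ with the centered Gaussian of covariance $\tau\mathbf 1$. By (3.3), with $v=\boldsymbol\xi^2/2$,

$$
Q_\tau(y)=\int_0^\infty L_n\big((1+\delta)v\big)\,L_l\big((1-\delta)v\big)\,e^{-(1+\tau)v}J_0(2\sqrt{vy})\,dv. \tag{4.1}
$$

We denote by $S(\delta,\tau)$ the number of sign changes of $Q_\tau$ on $y>0$.

The standard integral

$$
\int_0^\infty v^ke^{-sv}J_0(2\sqrt{vy})\,dv=k!\,s^{-k-1}L_k(y/s)\,e^{-y/s} \tag{4.2}
$$

shows that $e^{y/(1+\tau)}Q_\tau$ is a polynomial in $y$ of degree exactly $N$. Its coefficients are polynomials in $\delta$, and its leading coefficient

$$
\frac{(1+\delta)^n(1-\delta)^l}{n!\,l!\,(1+\tau)^{2N+1}}
$$

is positive. Its $N$ complex zeros therefore depend continuously on $\delta$. For $\delta=\tau=0$ the result of [1], Eq. (10.10), reads

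$$
Q_0(y)\big|_{\delta=0}=\frac{l!}{n!}\,y^{j}\big[L_l^{j}(y)\big]^2e^{-y}. \tag{4.3}
$$

We now sum (4.1) over all $n,l\ge0$, using $\sum_n z^nL_n(x)=(1-z)^{-1}e^{-xz/(1-z)}$ and (4.2) with $k=0$. This gives

$$
\begin{aligned}
\sum_{n,l}z^n\zeta^l\,Q_\tau(y)&=\frac1D\exp\left[-\frac{y(1-z)(1-\zeta)}{D}\right],\\
D&=1+\tau-(\tau-\delta)z-(\tau+\delta)\zeta-(1-\tau)z\zeta .
\end{aligned}\tag{4.4}
$$

With $E=1+\tau-(\tau+\delta)\zeta$, the coefficient of $z^n$ in $1/D$ is

$$
(1+\tau)^{-n}E^{-n-1}\big[(\tau-\delta)E+(1-\delta^2)\zeta\big]^n .
$$

Extracting the coefficient of $\zeta^l$, we find

$$
Q_\tau(0)=\frac{(\tau-\delta)^j}{(1+\tau)^{N+1}}\sum_{k=0}^l\binom nk\binom lk(1-\delta^2)^k(\tau^2-\delta^2)^{l-k}. \tag{4.5}
$$

This is a form of the classical Laplace transform of a product of two Laguerre polynomials ([13], 7.414).

The Jacobi polynomial

$$
P_l^{(j,0)}(1-2r)=\sum_{k=0}^l\binom nk\binom lk(1-r)^k(-r)^{l-k} \tag{4.6}
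$$

has $l$ simple zeros $0<r_1<\dots<r_l<1$ [14]. The sums in (4.5) and (4.6) are the same homogeneous polynomial in two variables. Factorizing it gives

$$
Q_\tau(0)=\binom nl\frac{(\tau-\delta)^j}{(1+\tau)^{N+1}}\prod_{k=1}^l\frac{r_k+(1-r_k)\tau^2-\delta^2}{r_k}. \tag{4.7}
$$

Hence $\nu(\delta,\tau)$ of (1.1) is the number of zeros, with multiplicity, of $t\mapsto Q_t(0)$ on $t>\tau$.

We shall use two classical forms of the rule of signs ([15], Part V, Chap. 1).

* If a continuous $f\not\equiv0$ has $S$ sign changes on $(0,\infty)$, then each of $\int_0^\infty e^{-sy}f\,dy$ and $\int_0^\infty y^sf\,dy$ has at most $S$ real zeros $s$, with multiplicity, inside its interval of absolute convergence.
* A nonzero real entire function has at most as many positive zeros as there are sign changes in its sequence of Taylor coefficients.

Variances add under convolution, so for $s>0$

$$
\int_0^\infty e^{-sy}Q_\tau(y)\,dy=s^{-1}Q_{\tau+1/s}(0).
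$$

The right side has $\nu(\delta,\tau)$ positive zeros, with multiplicity. The first rule therefore gives

$$
S(\delta,\tau)\ge\nu(\delta,\tau). \tag{4.8}
$$

It remains to show that there are no further sign changes.

## V. A FIRST INTEGRAL AND THE LOCAL STRUCTURE OF ZEROS

In this section and the next, $Q=Q_0$ and a prime denotes $d/dy$. Define

$$
\kappa=j+\delta(N+1),\quad \lambda=N+1+\delta j,\quad V=yQ',\quad T=\delta V'+\kappa Q. \tag{5.1}
$$

It is shown in the appendix that

$$
\delta(yT'')'+\kappa T'-(1+\delta^2)(yV')'-\lambda(2V+Q)+y(yQ)'=0. \tag{5.2}
$$

For $\delta\ne0$ this is a linear equation of fifth order, with leading term $\delta^2y^2Q^{(5)}$.

The equation is formally skew-adjoint, so $Q$ itself is an integrating factor. Explicitly,

$$
\begin{aligned}
2Q\,[\delta(yT'')'+\kappa T']&=[\,2\delta(yQT''-VT')+T^2\,]',\\
2Q\,(yV')'&=(2yQV'-V^2)',\\
2Q\,(2V+Q)&=(2yQ^2)',\\
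2Q\,y(yQ)'&=(y^2Q^2)' .
\end{aligned}
$$

We multiply (5.2) by $2Q$ and integrate from $y$ to infinity, where all terms decay. The result is the identity

$$
T^2+(1+\delta^2)V^2-2\delta VT'+yQK=0, \tag{5.3}
$$

where

$$
K=2\delta T''-2(1+\delta^2)V'+(y-2\lambda)Q .
$$

At any zero of $Q$ it reduces to

$$
2\delta VT'=T^2+(1+\delta^2)V^2. \tag{5.4}
$$

At $y=0$ it gives $T(0)=0$, that is,

$$
\delta\,Q'(0)+\kappa\,Q(0)=0. \tag{5.5}
$$

Fix $\delta_0$ with $0<|\delta_0|<1$. We establish four properties of the zeros of $Q$ at $\delta=\delta_0$. Since (5.2)–(5.5) are unchanged under $Q\to-Q$, we may always assume that the first nonvanishing derivative at the zero considered is positive. Below, $I$ is a sufficiently small closed interval centered at a zero $y_0>0$, and $\delta$ is sufficiently close to $\delta_0$.

**(a)** *A positive zero has order 1, 3 or 4.*

If $Q=Q'=0$ at $y_0$, then (5.4) gives $T=0$. There $T=\delta_0y_0Q''$, so $Q''=0$ as well. A zero of order five or more would force $Q\equiv0$, by uniqueness for (5.2).

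**(b)** *If $y_0$ has odd order, then $Q$ has exactly one distinct zero in $I$ for nearby $\delta$.*

For order 1 this is the implicit function theorem. For order 3 we have $\delta T'=\delta_0^2y_0Q'''>0$ at $(y_0,\delta_0)$. Hence $\delta T'>0$ and $Q'''>0$ throughout $I$ for nearby $\delta$.

By (5.4), every simple zero in $I$ then has $Q'>0$. By (a), every multiple zero in $I$ is triple, with $Q'''>0$. So $Q$ passes from negative to positive values at each of its zeros in $I$, and it can have only one. It has at least one, because its signs at the two ends of $I$ differ.

**(c)** *If $y_0$ has order 4, then $Q$ has at least one zero in $I$ for nearby $\delta$.*

Here $K=2\delta_0^2y_0Q^{(4)}>0$ at $(y_0,\delta_0)$, so $K>0$ on $I$ for nearby $\delta$. The values of $Q$ at the ends of $I$ remain positive and larger than $Q(y_0)$. Thus $Q$ attains its minimum over $I$ at an interior point, where $V=0$. At that point (5.3) reads $T^2+yQK=0$, so the minimum is not positive.

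**(d)** *If $Q(0)=0$ at $\delta_0$, then for nearby $\delta$ at most one positive zero lies near the origin.*

Suppose that $Q\sim Cy^k$ at $\delta_0$, with $C\ne0$ and $k\ge3$. The first term of (5.2) then begins with

$$
\delta_0^2\,C\,k^2(k-1)(k-2)^2\,y^{k-3},
$$

and all other terms are of higher order. This is impossible, so the order at the origin is at most two.

Now suppose that two positive zeros $y_1,y_2$ tend to $0$ along a sequence $\delta\to\delta_0$. The remaining complex zeros stay away from the origin, so

$$
\frac{Q'(0)}{Q(0)}=-\frac1{y_1}-\frac1{y_2}+O(1)\longrightarrow-\infty .
$$

By (5.5) this ratio equals $-\kappa/\delta$, which stays bounded. This contradiction proves (d).

## VI. COUNTING THE NODAL CIRCLES

Call $\delta\neq0$ *regular* if $Q$ has at most $\nu(\delta,0)$ distinct positive zeros. By (4.8), at a regular $\delta$ there are exactly $\nu(\delta,0)$ positive zeros, and each has odd order. We show first that all small $\delta\ne0$ are regular, and then that regularity persists as $|\delta|$ grows.

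At $\delta=0$ the $N$ zeros are displayed in (4.3). There are $l$ positive double zeros and a zero of order $j$ at the origin. For small $\delta$, all zeros lie near these points.

Consider first a double zero $y_0>0$. At a positive zero of $Q$ we have $T=\delta V'$ and $T'=\delta V''+\kappa V/y$, so (5.4) becomes

$$
\delta^2\left(V'^2-2VV''\right)+\left(1+\delta^2-\frac{2\delta\kappa}{y}\right)V^2=0. \tag{6.1}
$$

At $(y,\delta)=(y_0,0)$ the two expressions in parentheses equal $(y_0Q'')^2$ and $1$. Both are therefore positive nearby, and (6.1) cannot hold there with $\delta\ne0$. Thus the $l$ double zeros leave the real axis, for either sign of $\delta$.

To follow the zeros near the origin, set $\tau=0$ and $y=\delta t$ in (4.4), and replace $(z,\zeta)$ by $(z/\delta,\delta\zeta)$. The coefficient of $z^n\zeta^l$ becomes $\delta^{-j}Q(\delta t)$, and the right side becomes

$$
\frac{1}{1+z-z\zeta-\delta^2\zeta}\exp\left[\frac{t(z-\delta)(1-\delta\zeta)}{1+z-z\zeta-\delta^2\zeta}\right].
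$$

This is analytic at $\delta=0$, where it equals $\sum_k(-z)^kL_k(t)(1-z\zeta)^{-k-1}$. Hence

$$
\lim_{\delta\to0}\delta^{-j}Q(\delta t)=(-1)^j\binom nl L_j(t), \tag{6.2}
$$

locally uniformly in complex $t$.

By Hurwitz's theorem, the $j$ zeros near the origin are $\delta\,(t_k+o(1))$, where $t_1,\dots,t_j>0$ are the zeros of $L_j$. So $Q$ has no positive zero for small $\delta<0$, and at most $j$ for small $\delta>0$. All small $\delta\neq0$ are regular.

Now let $0<|\delta_0|<1$, and suppose that every $\delta$ strictly between $0$ and $\delta_0$ is regular. For such $\delta$ close to $\delta_0$ we have $\nu(\delta,0)=\nu(\delta_0,0)$, because the inequalities in (1.1) are strict. By (a), (b) and (c), each positive zero at $\delta_0$ has a zero near it at these values of $\delta$. There are therefore at most $\nu(\delta_0,0)$ distinct positive zeros at $\delta_0$, and $\delta_0$ is regular.

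All positive zeros at $\delta_0$ thus have odd order. When $\delta$ moves slightly beyond $\delta_0$, each of them continues as exactly one zero, by (b). Any other positive zero must come from the origin. There are two cases.

* If $\delta_0^2$ is none of the $r_k$, then $Q(0)\ne0$ by (4.7), and no new zero appears.
* If $\delta_0^2=r_k$, then at most one new zero appears, by (d), while $\nu$ increases by one.

In both cases the values slightly beyond $\delta_0$ are regular. Consequently the interval of regular values cannot end before $|\delta|=1$, on either side of $0$.

We have proved that **for $0<|\delta|<1$ the marginal $P_{nl}$ vanishes on exactly $\nu(\delta,0)$ circles of positive radius, and changes sign across each of them.** Together with (4.3), this gives

$$
S(\delta,0)=\nu(\delta,0),\qquad |\delta|<1, \tag{6.3}
$$

and hence the criterion (1.2). If $\delta\neq0$ satisfies (1.2) and $\delta^2<r_1$, then $Q(0)>0$ by (4.7), so the marginal is strictly positive everywhere.

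## VII. MARGINALS AT FINITE RESOLUTION

Gaussian smoothing cannot create sign changes of a radial function. This is an instance of the variation-diminishing property [16], which in our case can be checked directly. For $\epsilon>0$, angular integration in the convolution gives

$$
\begin{aligned}
Q_{\tau+\epsilon}(y)&=\frac1\epsilon\int_0^\infty e^{-(y+t)/\epsilon}I_0\!\left(\frac{2\sqrt{yt}}\epsilon\right)Q_\tau(t)\,dt
=\frac{e^{-y/\epsilon}}{\epsilon}\sum_{k\ge0}\frac{\mu(k)\,y^k}{\epsilon^{2k}(k!)^2},\\
\mu(s)&=\int_0^\infty t^se^{-t/\epsilon}Q_\tau(t)\,dt .
\end{aligned}\tag{7.1}
$$

By the first rule of Sec. IV, the sequence $\mu(k)$ has at most $S(\delta,\tau)$ sign changes. By the second, $Q_{\tau+\epsilon}$ has at most that many positive zeros. So $S(\delta,\tau)$ is nonincreasing in $\tau$.

For each $k$ with $r_k<\delta^2$, put

$$
\tau_k=\sqrt{\frac{\delta^2-r_k}{1-r_k}} . \tag{7.2}
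$$

These numbers are distinct and lie in $(0,|\delta|)$. By (4.7), $Q_\tau(0)$ changes sign at each of them. Since $Q_\tau(y)>0$ for large $y$, the parity of $S$ changes there too, so $S$ drops by at least one as $\tau$ passes each $\tau_k$.

At $\tau=\tau_k$ itself, $S$ does not exceed its value just above $\tau_k$, because sign changes survive small perturbations. Starting from (6.3), we obtain

$$
S(\delta,\tau)\le j\,[\delta>0]+\#\{k:\ \tau_k>\tau\}. \tag{7.3}
$$

The right side equals $\nu(\delta,\tau)$, except possibly when $0<\delta\le\tau$. In that range $\nu=0$, and it suffices to show that $Q_\tau\ge0$ at $\tau=\delta$.

Let $\rho=(1-\delta)/(1+\delta)\in(0,1)$. The multiplication formula for Laguerre polynomials gives

$$
L_l\big((1-\delta)v\big)=\sum_{k=0}^l\binom lk\rho^k(1-\rho)^{l-k}L_k\big((1+\delta)v\big).
$$

Insert this in (4.1) with $\tau=\delta$, and take $(1+\delta)v$ as the integration variable. Then $Q_\tau(y)$ is a positive combination of the nonnegative functions (4.3), with $l$ replaced by $k$ and $y$ by $y/(1+\delta)$.

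Combining the upper bounds with (4.8), we arrive at

$$
S(\delta,\tau)=\nu(\delta,\tau),\qquad |\delta|<1,\quad\tau\ge0, \tag{7.4}
$$

which is the result announced in (1.1).

## VIII. PLANES WITHOUT AXIAL SYMMETRY

We return to general $(\delta_1,\delta_2)$ and prove three statements.

*All the marginals $P_{nl}$ on a plane are nonnegative if and only if $\delta_1+\delta_2=0$.*

Necessity follows from (3.5) at $\mathbf x=0$. Conversely, let $\delta_2=-\delta_1$ and $|\delta_1|<1$. The forms $A$ and $B$ are then positive definite with equal determinants, so they are related by an area-preserving linear map. After a linear change of variables, (3.3) is the Fourier transform of the convolution of two one-mode Wigner functions. Such a convolution is nonnegative [4–6]. The case $|\delta_1|=1$ follows by continuity of (3.4).

This three-parameter family of planes contains the six coordinate planes, which explains the positivity found in [1]. For an individual state the set of admissible planes is larger.

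*For $n,l\ge1$, the marginal $P_{nl}$ is strictly positive on a nonempty open set of planes.*

By symmetry take $n\ge l$. Choose $\delta\ne0$ satisfying (1.2) with $\delta^2<r_1$. By Sec. VI, the polynomial $2\pi e^{\mathbf x^2/2}P_{nl}$ is strictly positive at $(\delta_1,\delta_2)=(\delta,\delta)$. Its part of highest degree, $A(\mathbf x)^nB(\mathbf x)^l/(n!\,l!)$, is positive definite. The polynomial is therefore bounded below by a positive multiple of $(1+\mathbf x^2)^{N}$. Its degree is at most $2N$ and its coefficients are continuous in $(\delta_1,\delta_2)$, so it stays positive on all nearby planes.

*If $n>l$ and $\delta_1,\delta_2>0$, then $P_{nl}$ takes negative values.*

In this case $A-B$ is positive definite, so $e^{-(A-B)/2}$ is the Fourier transform of a strictly positive Gaussian. The integral of $P_{nl}$ against this Gaussian is proportional to

$$
\int L_n(A)\,L_l(B)\,e^{-A}\,d^2\xi .
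$$

Use polar coordinates in which $A$ is the squared radius. The angular average of $L_l(B)$ is a polynomial in $A$ of degree at most $l<n$. The integral therefore vanishes by orthogonality of the Laguerre polynomials, which is impossible for a probability density.

## IX. REMARKS

### A. Comparison with explicit cases

For $n=l=1$, Eqs. (4.1) and (4.2) give

$$
e^{y}Q=(1-2\delta^2)(y-1)^2+\delta^2y^2 .
$$

This is nonnegative for $\delta^2\le\frac12$ and has one positive zero for $\frac12<\delta^2<1$. It agrees with (1.1), since $r_1=\frac12$.

For $l=0$ and $\delta\neq0$, Eq. (4.4) gives

$$
e^yQ=(-\delta)^nL_n\big((1+\delta)y/\delta\big).
$$

This has $n$ positive zeros for $\delta>0$ and none for $\delta<0$, again as (1.1) requires.

For $l=1$, Eq. (4.6) gives $r_1=n/(n+1)$. For fixed $j$ and $l\to\infty$, the Mehler–Heine formula [14] shows that $N\sqrt{r_1}$ tends to the first positive zero of the Bessel function $J_j$. The interval (1.2) then has width of order $1/N$.

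### B. Beam splitters and amplifiers

The function (2.4) is also the Wigner function of the two-mode number state $|n,l\rangle$. A beam splitter of transmittance $0<\eta<1$ has the output mode $\sqrt\eta\,a+\sqrt{1-\eta}\,b$. The Wigner function of this mode is the marginal with $\delta=2\eta-1$. By (1.2), it is nonnegative exactly for

$$
\frac{1-\sqrt{r_1}}2\le\eta\le\frac12\quad(n>l),\qquad
\left|\eta-\frac12\right|\le\frac{\sqrt{r_1}}2\quad(n=l). \tag{9.1}
$$

A two-mode squeezer of gain $g>1$ has the output mode $\sqrt g\,a+\sqrt{g-1}\,\bar b$. It is covered by the same results, with $\delta=1/(2g-1)$.

### C. Nonclassical depth

For the beam splitter, $Q_\tau/2\pi$ is the $s$-ordered quasiprobability [9] of the output, with $s=-\tau$. The general results of [6,12] imply that it is nonnegative for $\tau\ge|\delta|$. Eq. (7.4) gives the exact threshold whenever the Wigner function takes negative values:

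$$
\tau_*=\begin{cases}\delta,& n>l\ \text{ and }\ \delta>0,\\[4pt]
\sqrt{(\delta^2-r_1)/(1-r_1)},&\text{otherwise.}\end{cases} \tag{9.2}
$$

The general bound is thus attained in the first case and strictly improved in the second. Lee's nonclassical depth [17] of these output states is $(1+\tau_*)/2$.

## X. CONCLUSION

The marginals of Landau levels, computed in [1] on six planes, have been obtained on every plane, and the planes on which all of them are probability densities have been identified. For the axially symmetric marginals we have found the exact number of sign changes, for all quantum numbers and all Gaussian resolutions. The first integral (5.3) prevents nodal circles from being created or destroyed away from the origin when $\delta\ne0$. The Jacobi polynomial that gives the value at the origin therefore controls the sign on the whole plane.

For $\delta_1\ne\delta_2$ we have exhibited open regions of positivity and of negativity. We have not determined the exact boundary between them for general $n$ and $l$.

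## APPENDIX: THE DIFFERENTIAL EQUATION (5.2)

We follow the classical method of forming the equation for a product of solutions of two second-order equations. Put

$$
f_+=L_n\big((1+\delta)v\big)e^{-(1+\delta)v/2},\qquad
f_-=L_l\big((1-\delta)v\big)e^{-(1-\delta)v/2}.
$$

A prime denotes the derivative with respect to the argument, $v$ or $y$. In either variable $x$ we write $\Delta\varphi=(x\varphi')'$. Laguerre's equation gives $\Delta f_\pm=U_\pm f_\pm$, with

$$
U_+=\tfrac14(1+\delta)^2v-(1+\delta)(n+\tfrac12),\qquad
U_-=\tfrac14(1-\delta)^2v-(1-\delta)(l+\tfrac12).
$$

In the notation of (5.1),

$$
U\equiv U_++U_-=\tfrac12(1+\delta^2)v-\lambda,\qquad U_+-U_-=\delta v-\kappa .
$$

Let $\chi=f_+f_-$ and $\Omega=v(f_+'f_--f_+f_-')$. Differentiation gives

$$
\begin{aligned}
\Omega'&=(\delta v-\kappa)\chi,\\
\Delta\chi-U\chi&=2vf_+'f_-',\\
(2v^2f_+'f_-')'&=Uv\chi'-(\delta v-\kappa)\Omega .
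\end{aligned}\tag{A1}
$$

The last two relations combine into

$$
\big[v(\Delta\chi-U\chi)\big]'-Uv\chi'+(\delta v-\kappa)\Omega=0. \tag{A2}
$$

Every term of (A2) is a polynomial times $e^{-v}$. For such a function $\varphi$, define

$$
\mathcal H\varphi=\int_0^\infty\varphi(v)\,\mathcal J\,dv,\qquad \mathcal J=J_0(2\sqrt{vy}),
$$

so that $\mathcal H\chi=Q$. Bessel's equation gives

$$
\Delta_y\mathcal J=-v\mathcal J,\qquad \Delta_v\mathcal J=-y\mathcal J,\qquad \partial_v\partial_y\mathcal J=-\mathcal J,
$$

and we also have $v\partial_v\mathcal J=y\partial_y\mathcal J$. Integration by parts then yields

$$
\begin{gathered}
\mathcal H(v\varphi)=-\Delta\mathcal H\varphi,\qquad
\mathcal H(\Delta\varphi)=-y\,\mathcal H\varphi,\qquad
\mathcal H\varphi=[\mathcal H(\varphi')]',\\
\mathcal H(v\varphi')=-(y\,\mathcal H\varphi)',\qquad
\mathcal H[(v\varphi)']=-y\,(\mathcal H\varphi)' .
\end{gathered}\tag{A3}
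$$

Under $\mathcal H$, multiplication by $\delta v-\kappa$ becomes $-(\delta\Delta+\kappa)$. Multiplication by $U$ becomes $-\mathcal B$, where $\mathcal B=\frac12(1+\delta^2)\Delta+\lambda$. Since $T=(\delta\Delta+\kappa)Q$, the first relation of (A1) gives $\mathcal H\Omega=-T'$. The transform of (A2) is therefore

$$
y(yQ)'-y(\mathcal BQ)'-\mathcal B\big[(yQ)'\big]+(\delta\Delta+\kappa)T'=0. \tag{A4}
$$

Finally, $\Delta Q=V'$ and $(yQ)'=Q+V$, so that

$$
y(\mathcal BQ)'+\mathcal B\big[(yQ)'\big]=(1+\delta^2)(yV')'+\lambda(2V+Q).
$$

Substituting this into (A4) gives (5.2).
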